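\documentclass[10pt]{amsart}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Vv}{\mathcal{V}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\bM}{\overline{\mathcal{M}}_{0,n}}
\newcommand{\bJ}{\overline{\mathcal{J}}_{0,n}}
\newcommand{\lau}[1]{(\!(#1)\!)}
\newcommand{\pow}[1]{[\![#1]\!]}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{corx}{Corollary}
\renewcommand{\thecorx}{\Alph{corx}}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[On global generation of sheaves of coinvariants in genus zero]
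{On global generation of sheaves of coinvariants\\ in genus zero: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Damiolini and Gibney that simple modules over a vertex operator algebra strongly generated in degree 1 define globally generated sheaves of coinvariants in genus zero. One argument, carried out over the base of a family, covers all stable curves at once.
\end{abstract}

\maketitle

\section{Introduction}

A globally generated vector bundle determines a morphism to a Grassmannian. On the moduli space $\bM$ of stable $n$-pointed rational curves, many such bundles come from representation theory.

To modules $W^1,\dots,W^n$ over a vertex operator algebra (VOA) $V$, Damiolini, Gibney and Tarasca \cite{DGT1,DGT2} attach a quasi-coherent sheaf of coinvariants $\VV_0(V;W^\bullet)$. It lives on the space $\bJ$ of stable pointed rational curves with a nonzero $1$-jet of a coordinate at each marked point. It descends to $\bM$ when, for example, the modules are simple with rational conformal dimensions. Our aim is a short proof of the following result.

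\begin{thm}\label{thm:GG}
Let $V$ be a VOA of CFT-type generated in degree $1$, let $n\ge 3$, and let $W^1,\dots,W^n$ be admissible $V$-modules, each generated by its degree zero component $W^i_0$. Then the natural map
\[
\phi\colon (W^1_0\otimes\cdots\otimes W^n_0)\otimes\Oo\longrightarrow \VV_0(V;W^\bullet)
\]
is surjective on $\bJ$, and on $\bM$ whenever the sheaf of coinvariants is defined there. In particular, $\VV_0(V;W^\bullet)$ is globally generated.
\end{thm}

Strong generation implies generation, and a simple module is generated by its nonzero degree zero component. So Theorem~\ref{thm:GG} contains the theorem of Damiolini and Gibney \cite[Theorem 1]{DG}. As in their statement, $V$ is not assumed to be simple, rational, $C_2$-cofinite or self-contragredient.

The method is as follows. The modes of $V_0\oplus V_1$ give a Lie algebra $\fa$ of operators on $\bigotimes_i W^i$. Let $\fh\subset\fa$ consist of those which extend over the punctured curve. Because $H^1(C,\Oo_C)=0$, every element of $\fa$ differs from an element of $\fh$ by an operator preserving $\bigotimes_i W^i_0$. A single commutator then shows that the subspace generated from $\bigotimes_i W^i_0$ by $\fh$ is stable under $\fa$, and so is everything.

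For integrable modules over affine Lie algebras, surjectivity of $\phi$ is due to Tsuchiya, Ueno and Yamada \cite{TUY} on smooth curves, and to Fakhruddin \cite[Lemma 2.5]{Fak} on stable curves. The proof of the general case in \cite[\S\S4--5]{DG} first establishes two lemmas on spanning sets of modules, and then lowers degrees inductively in each fiber. At a nodal curve, it builds elements of the chiral Lie algebra on the components of the normalization, and corrects them so that they glue. Chakravarty and Liu \cite[Theorem B]{CL} have recently proved a criterion which allows generators of higher degree. It recovers the strongly rational case of \cite[Theorem 1]{DG}, using factorization and an induction on the number of nodes. Non-rational cases of \cite[Theorem 1]{DG} are an input to the work of Alekseev and Liu \cite{AL} on admissible levels.

The present proof needs no ordered spanning sets, no filtration of the coinvariants, no normalization and no factorization. The corrections at the nodes never have to be constructed, since they are multiples of the vacuum and so act by scalars. Nor is there a passage from fibers to sheaves, which is useful because coherence is not known in advance.

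The ingredients have earlier sources. The map $\phi$ is the one used in \cite{TUY,Fak,DG}. The commutator step is the easy half of the Poincar\'e--Birkhoff--Witt argument by which coinvariants of affine Lie algebras on $\mathbb{P}^1$ are classically computed (see for instance \cite{FFR,Bea}). Lemma~\ref{lem:symbol} is the degree one case of the known description of the associated graded of the sheaf of vertex algebras \cite{FBZ,DGT2}, and we check it from the definition. Our contribution is the observation that this lemma is all one needs to run the classical argument for every $V$ in Theorem~\ref{thm:GG}, on any family of stable rational curves.

Definitions are recalled in \S\ref{sec:background}, and $\phi$ is constructed in \S\ref{sec:constant}. The proof occupies \S\ref{sec:prep} and \S\ref{sec:proof}, and coherence is deduced in \S\ref{sec:cor}.

\section{Background}\label{sec:background}

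This section only recalls definitions, for which we follow \cite{FBZ,DGT2}.

\subsection{Vertex operator algebras and modules}
Let $V=\bigoplus_{d\ge0}V_d$ be a VOA of CFT-type, so that $V_0=\CC\vac$, and put $V_{\le1}=V_0\oplus V_1$. Modules are admissible, $W=\bigoplus_{d\ge 0}W_d$, with $W_0\neq0$. For $A\in V_d$ the mode $A_{(m)}$ has degree $d-m-1$. The Virasoro operator $L_j$ has degree $-j$, and $\vac_{(m)}=\delta_{m,-1}\mathrm{Id}$. On any module one has
\begin{align}
[A_{(m)},B_{(k)}]&=\sum_{j\ge0}\binom mj (A_{(j)}B)_{(m+k-j)},\label{eq:comm}\\
(A_{(m)}B)_{(k)}&=\sum_{j\ge0}(-1)^j\binom mj\left(A_{(m-j)}B_{(k+j)}-(-1)^mB_{(m+k-j)}A_{(j)}\right),\label{eq:assoc}
\end{align}
the sums being finite on each vector. If $R$ is a commutative $\CC$-algebra, then $A\otimes\sum_m f_mt^m\in V\otimes R\lau{t}$ acts on $W\otimes R$ as $\sum_m f_mA_{(m)}$.

We call $V$ \emph{generated in degree $1$} if no proper subspace containing $V_{\le1}$ is closed under all products $A_{(m)}B$. This holds if $V$ is \emph{strongly} generated in degree $1$, that is, spanned by the vectors $A^1_{(-m_1)}\cdots A^r_{(-m_r)}\vac$ with $A^j\in V_1$ and $m_j\ge1$.

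\subsection{The sheaf of vertex algebras}
Let $C\to S$ be a family of nodal curves with relative dualizing sheaf $\omega$. The sheaf $\Vv$ on $C$ is glued from copies of $V\otimes\Oo_C$. On the smooth locus each relative coordinate $t$, \'etale or formal, gives a trivialization. One passes from $t$ to another coordinate $u$ by an operator of the form
\begin{equation}\label{eq:smooth}
\exp\Big(\sum_{j>0}c_jL_j\Big)\,(du/dt)^{L_0},
\end{equation}
where the $c_j$ are functions \cite[Chapter 6]{FBZ}. At a node with local equation $xy=q$, the sheaf $\omega$ is generated by $dx/x=-dy/y$. There $\Vv$ has a trivialization in which the constant section $B\in V$ reads
\begin{equation}\label{eq:node}
x^{L_0}B\quad\text{in the coordinate $x$},\qquad
y^{L_0}e^{L_1}(-1)^{L_0}B\quad\text{in the coordinate $y$},
\end{equation}
on the loci $x\ne0$ and $y\ne0$ respectively (see \cite[\S\S2.5 and 8]{DGT2}; we write the gluing as in \cite[(2.8)]{Gui}). All these operators preserve $V_{\le1}$, which therefore defines a subbundle $\Vv_{\le1}\subset\Vv$.

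\subsection{Coinvariants}\label{sec:coinv}
Let $S=\operatorname{Spec}R$ be an \'etale chart of $\bJ$ or $\bM$, with curve $C\to S$ and marked points $P_i$. After shrinking $S$, choose formal coordinates $t_i$ at the $P_i$, having the given $1$-jets in the case of $\bJ$. Set
\[
U=C\setminus\textstyle\bigcup_iP_i,\qquad
M=\big(\bigotimes_i W^i\big)\otimes R,\qquad
M_0=\big(\bigotimes_i W^i_0\big)\otimes R .
\]
The space $\bigoplus_iV\otimes R\lau{t_i}$ acts on $M$, the $i$-th summand through the $i$-th factor. A section $\sigma\in H^0(U,\Vv\otimes\omega)$ has an expansion $\sigma_i\,dt_i$ at $P_i$, with $\sigma_i\in V\otimes R\lau{t_i}$, and acts on $M$ as $(\sigma_1,\dots,\sigma_n)$. This is the action of its class in the chiral Lie algebra $\Ll_U(V)=H^0(U,\Vv\otimes\omega/\operatorname{Im}\nabla)$; the connection $\nabla$ will play no role. The sheaf of coinvariants on $S$ is given by the $R$-module
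\[
M/\Ll_U(V)M .
\]

In \cite{DGT2} this definition is made when $U$ is affine. In general one first adds, locally on $S$, enough marked points carrying the module $V$, and different choices are identified through $w\mapsto w\otimes\vac$. The module $V$ is generated by $V_0=\CC\vac$, since $A=A_{(-1)}\vac$. Adding points thus preserves both $M_0$ and the hypotheses of Theorem~\ref{thm:GG}, so \emph{we assume that $U$ is affine}. (Remark~\ref{rmk:nonaffine} shows that the proof also works without adding points.)

These local sheaves are glued by the action of coordinate changes on the $W^i$. A change preserving the $1$-jet acts by an operator $\exp(\sum_{j>0}c_jL_j)$. On $\bM$ one also needs the rescalings $z\in\mathbb{G}_m$, which act on $W^i_d$ by $z^{-d}$ (see \cite[\S2.7]{DG} and \cite[\S8.7]{DGT2}).

\section{The constant sheaf}\label{sec:constant}

Both kinds of coordinate change fix $W^i_0$ pointwise, because $L_jW^i_0=0$ for $j>0$ and $z^0=1$. Hence the maps $M_0\to M/\Ll_U(V)M$ glue to the map $\phi$ of Theorem~\ref{thm:GG}, whose source is a trivial bundle. Surjectivity can be checked on \'etale charts, so on either moduli space it suffices to prove that
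\begin{equation}\label{eq:goal}
M=M_0+\Ll_U(V)M .
\end{equation}

\section{Preparations for the proof of Theorem \ref{thm:GG}}\label{sec:prep}

We keep the hypotheses of Theorem~\ref{thm:GG} and the notation of \S\ref{sec:coinv}. Define $\fh\subset\fa\subset\operatorname{End}_R(M)$ by
\[
\fa=\text{the image of }\textstyle\bigoplus_iV_{\le1}\otimes R\lau{t_i},
\qquad
\fh=\text{the image of }H^0(U,\Vv_{\le1}\otimes\omega).
\]

\begin{lemma}\label{lem:algebra}
One has $[\fa,\fa]\subset\fa$, and the only $\fa$-stable subspace of $M$ containing $M_0$ is $M$.
\end{lemma}

\begin{proof}
Operators on different factors commute. For $A,B\in V_{\le1}$, the product $A_{(j)}B$ lies in $V_{\le1}$ if $j=0,1$ and vanishes if $j\ge2$. So on a single factor \eqref{eq:comm} gives the identity of operators
\[
[A\otimes f,B\otimes g]=(A_{(0)}B)\otimes fg+(A_{(1)}B)\otimes f'g ,
\]
which proves the first claim.

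Let $N\supset M_0$ be $\fa$-stable, and fix $i$. The elements of $V$ all of whose modes on the $i$-th factor preserve $N$ form a subspace. It contains $V_{\le1}$ and is closed under all products by \eqref{eq:assoc}, so it is $V$. This holds for every $i$, and $W^i_0$ generates $W^i$, so $N=M$.
\end{proof}

\begin{lemma}\label{lem:symbol}
There is a surjection of $\Oo_C$-modules $\varepsilon\colon\Vv_{\le1}\otimes\omega\to V_1\otimes\Oo_C$ which, in any coordinate $t$, sends $X\,dt$ to the $V_1$-component of $X$.
\end{lemma}

\begin{proof}
The operator \eqref{eq:smooth} fixes $\vac$, and for $A\in V_1$ it takes $A\,dt$ to $A\,du$ modulo $\vac\otimes\omega$. So $\varepsilon$ is well defined and surjective on the smooth locus. At a node, by \eqref{eq:node}, the generator $\vac\otimes dx/x$ is a multiple of $\vac$ in both coordinates, while the generator $A\otimes dx/x$ reads
\[
A\,dx\qquad\text{and}\qquad A\,dy+(L_1A)\,dy/y .
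\]
Since $L_1A\in V_0$, the map $\varepsilon$ sends these generators to $0$ and $A$ in both coordinates. It therefore extends across the node as a surjection.
\end{proof}

The next lemma is the only place where the genus is used.

\begin{lemma}\label{lem:genuszero}
One has $\fa M_0\subset M_0+\fh M_0$.
\end{lemma}

\begin{proof}
The fibers of $C\to S$ have arithmetic genus zero and $S$ is affine, so $H^1(C,\Oo_C)=0$. With $D=\sum_iP_i$, the cohomology sequences of the inclusions $\Oo_C\subset\Oo_C(kD)$, $k\geq 1$, then show that
\[
H^0(U,\Oo_C)\longrightarrow\textstyle\bigoplus_iR\lau{t_i}/R\pow{t_i}
\]
is surjective. Let $a\in\fa$ be given by elements $X_i\in V_{\le1}\otimes R\lau{t_i}$. Choose $F\in V_1\otimes H^0(U,\Oo_C)$ having, at each $P_i$, the same principal part as the $V_1$-component of $X_i$. As $U$ is affine, Lemma~\ref{lem:symbol} provides $\sigma\in H^0(U,\Vv_{\le1}\otimes\omega)$ with $\varepsilon(\sigma)=F$. Thus
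\[
X_i-\sigma_i\in \big(V_1\otimes R\pow{t_i}\big)\oplus\big(\vac\otimes R\lau{t_i}\big)\qquad\text{for all $i$.}
\]
The first summand acts by modes of degree at most $0$, and the second by scalars in $R$. Hence $a-\sigma$ preserves $M_0$.
\end{proof}

\section{Proof of Theorem \ref{thm:GG}}\label{sec:proof}

Consider the $\fh$-stable subspace
\[
N=M_0+\fh M_0+\fh\fh M_0+\cdots\ \subset M .
\]
By Lemma~\ref{lem:genuszero}, every $v\in M_0$ satisfies $\fa v\subset N$. If a vector $v$ has this property, then so does $hv$ for $h\in\fh$. Indeed, for $a\in\fa$ we have $[a,h]\in\fa$, and so
\[
a(hv)=h(av)+[a,h]v\in N .
\]
Therefore $\fa N\subset N$, and Lemma~\ref{lem:algebra} gives $N=M$. Since $N\subset M_0+\fh M\subset M_0+\Ll_U(V)M$, this proves \eqref{eq:goal}. \qed

\begin{remark}
If $L_1V_1=0$, then $\Vv_{\le1}\otimes\omega=\omega\oplus(V_1\otimes\Oo_C)$ and one can take $\sigma=F$ in Lemma~\ref{lem:genuszero}, as for affine Lie algebras. This condition can fail. In the Heisenberg VOA with generator $b$, where $b_{(1)}b=\vac$, the conformal vector $\frac12b_{(-1)}b+\lambda b_{(-2)}\vac$ gives $L_1b=-2\lambda\vac$. The term $(L_1A)\,dy/y$ is the one compensated explicitly in \cite[\S5.2]{DG}. Here it is absorbed in the choice of the lift $\sigma$, and any lift will do.
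\end{remark}

\begin{remark}\label{rmk:nonaffine}
Equality \eqref{eq:goal} also holds when $U$ is not affine and no points are added. Affineness was used only to lift $F$. As $\ker\varepsilon\cong\omega$, the obstruction to doing so lies in $H^1(U,\omega)=\varinjlim_kH^1(C,\omega(kD))$. This group vanishes, because on each fiber $H^1(C_s,\omega(kD))$ is dual to $H^0(C_s,\Oo(-kD))$, which is zero for $k\ge1$.
\end{remark}

\section{A Corollary}\label{sec:cor}

As in \cite[\S6]{DG}, surjectivity of $\phi$ yields finiteness.

\begin{corx}
In the situation of Theorem~\ref{thm:GG}, suppose that each $W^i_0$ is finite dimensional. Then $\VV_0(V;W^\bullet)$ is coherent, and its fibers have dimension at most $\prod_i\dim W^i_0$.
\end{corx}

\begin{proof}
It is a quasi-coherent quotient of a trivial bundle of that rank on a noetherian scheme.
\end{proof}

\end{document}
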